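\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Every bounded operator is a linear combination of $6$
orthoprojections, and $5$ do not suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that any $k$ bounded self-adjoint operators on an
infinite-dimensional Hilbert space lie in the real span of $2k+2$
orthoprojections. Hence every bounded operator is a complex linear
combination of $6$ orthoprojections. This number is the smallest
possible: we give a compact normal operator which is not a linear
combination of $5$ orthoprojections. We also show that $6$
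orthoprojections suffice for every $n\times n$ matrix.
\end{abstract}

\section{Introduction}

An orthoprojection on a complex Hilbert space $H$ is an operator $P$
with $P=P^*=P^2$. How many orthoprojections are needed to write an
arbitrary bounded operator as their linear combination? For separable
infinite-dimensional $H$ the first bound, $257$, was found by
P.~Fillmore \cite{Fill67}. Later work concentrated on self-adjoint
operators and real coefficients, and gave the bounds $9$ \cite{Fill69},
$8$ \cite{PeTo}, $6$ \cite{Pasz} and $5$ \cite{Mats}. Then
V.~Rabanovich \cite{Rab} proved that $4$ orthoprojections are enough for
every self-adjoint operator, a result stated earlier in \cite{GP92}, and
that $3$ are not. For Hermitian matrices the bound $4$ is due to
Y.~Nakamura \cite{Nak}. It has since been extended to self-adjoint
elements of von Neumann factors \cite{GP20,WFY}.

For an operator which is not self-adjoint, one can decompose the real and
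imaginary parts separately. This gives $8$ orthoprojections
\cite[Corollary 3.2]{Rab}, while some operators need at least $5$
\cite[Corollary 4.4]{Rab}. We know of no later improvement of either
bound. Here we show that the exact answer is $6$.

The upper bound follows from Theorem \ref{main}, which says that any $k$
self-adjoint operators are real linear combinations of the same $2k+2$
orthoprojections. The case $k=1$ is the main theorem of \cite{Rab}, and
$k=2$ gives $6$. For the proof we construct a single self-adjoint operator
whose sum with each of the given operators, suitably normalized, has
symmetric spectrum. At the end of Section \ref{sec3} we do the same for
two matrices by another method, and so obtain the bound $6$ in every
dimension.

In Section \ref{sec4} we give an explicit diagonal compact operator $K$
such that no operator $\lambda I+K$ is a linear combination of $5$
orthoprojections (Theorem \ref{five}). The obstruction is a Dixmier
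trace. Thus $6$ is optimal on every infinite-dimensional Hilbert space.

All operators below are bounded. We write $[X,Y]=XY-YX$ and
$\{X,Y\}=XY+YX$, and denote by $\ii$ the imaginary unit and by
$\sigma_{ess}(A)$ the essential spectrum of $A$. A \emph{symmetry} is an
operator $S=2P-I$, where $P$ is an orthoprojection. As in \cite{Rab}, $P$
is called \emph{proper} if its range and kernel are both
infinite-dimensional. We call a self-adjoint operator $N$ \emph{balanced}
if it is unitarily equivalent to $-N$.

\section{Preliminaries}

We begin with two well-known facts on pairs of orthoprojections (see
\cite{Fill69,Halmos,Nishio}).

\begin{proposition}\label{two}
{\rm (i)} If $N$ is balanced and $\gamma>\|N\|$, then
$N+\gamma I=\gamma(P+Q)$ for some orthoprojections $P,Q$. They can be
chosen proper if $\dim H=\infty$.

{\rm (ii)} Let $U=b_1S_1+b_2S_2$, where $S_1,S_2$ are symmetries and
$b_1,b_2\in\R$. Then the restriction of $U$ to its spectral subspace for
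the set $\R\setminus\{\pm b_1\pm b_2\}$ is balanced.
\end{proposition}

\begin{proof}
(i) We may write $N=\gamma\,\diag(C,-C,0)$ with $0\le C\le I$. On the
first two summands let $P$ and $Q$ be
\[
\frac12\begin{pmatrix} I+C&\pm\sqrt{I-C^2}\\
\pm\sqrt{I-C^2}&I-C\end{pmatrix}.
\]
On the third summand take two complementary orthoprojections, proper ones
if this summand is infinite-dimensional.

(ii) If $b_1b_2=0$, the subspace is zero. Otherwise put
$Z=\ii[S_1,S_2]$. This self-adjoint operator anticommutes with $U$, and
\[
Z^2=4I-\{S_1,S_2\}^2,\qquad U^2=(b_1^2+b_2^2)I+b_1b_2\{S_1,S_2\}.
\]
So the subspace in question is $(\ker Z)^\perp$, and on it the sign of
$Z$ is a unitary operator anticommuting with $U$.
\end{proof}

\begin{cor}\label{reduce}
Let $M,M+A_1,\dots,M+A_k$ be balanced and $\rho_1,\dots,\rho_k\in\R$.
Then there are $\gamma>0$ and orthoprojections $P_j,Q_j$, $0\le j\le k$,
proper if $\dim H=\infty$, such that
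\[
A_j+\rho_jI=(\gamma+\rho_j)(P_j+Q_j)-\gamma(P_0+Q_0),\qquad j=1,\dots,k.
\]
\end{cor}

\begin{proof}
For large $\gamma$, apply Proposition \ref{two}(i) to $M+\gamma I$ and to
$M+A_j+(\gamma+\rho_j)I$, and subtract.
\end{proof}

We shall use Glimm's lemma (see \cite[11.2.1]{DixBook}) in the following
form. By a state on $H$ we mean a state of the algebra of all operators
on $H$.

\begin{proposition}\label{glimm}
Let $\varphi$ be a state on $H$ vanishing on compact operators. For any
operators $X_1,\dots,X_r$, any finite-dimensional subspace $F$ and any
$\delta>0$ there is a unit vector $v\perp F$ with
$|(X_lv,v)-\varphi(X_l)|<\delta$ for all $l$.
\end{proposition}

The rest of this section is needed only in Section \ref{sec4}; here $H$
is separable. Let $s_n(X)$ be the distance from $X$ to the operators of
rank less than $n$. Recall that
\[
s_{m+n-1}(X+Y)\le s_m(X)+s_n(Y),\qquad s_{m+n-1}(XY)\le s_m(X)s_n(Y).
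\]
Let $\J$ be the ideal of operators with $s_n(X)=O(1/n)$. For $X\in\J$ let
$\lambda_n(X)$ be its nonzero eigenvalues, listed by decreasing modulus
with algebraic multiplicity, and followed by zeros if there are finitely
many. The next result is \cite[Lemma 5.7.5]{LSZ}; see also
\cite[Theorem 3.3]{KLPS} and \cite{Ponge}.

\begin{proposition}\label{add}
For $X,Y\in\J$, and any admissible ordering of the eigenvalues,
\[
\sum_{n\le r}\lambda_n(X+Y)=\sum_{n\le r}\lambda_n(X)
+\sum_{n\le r}\lambda_n(Y)+O(1),\qquad r\to\infty .
\]
\end{proposition}

Put $r_m=2^{m!}$ for $m\ge1$. Each free ultrafilter $\omega$ on
$\mathbb N$ defines a Dixmier trace \cite{Dix}
\[
\tau(X)=\lim_{m\to\omega}\frac1{\log r_m}\sum_{n\le r_m}\lambda_n(X),
\qquad X\in\J .
\]
By Proposition \ref{add}, $\tau$ is linear. It is positive and unitarily
invariant, so it vanishes on balanced operators from $\J$. Weyl's
inequality gives
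\begin{equation}\label{weyl}
|\tau(X)|\le\lim_{m\to\omega}\frac1{\log r_m}\sum_{n\le r_m}s_n(X).
\end{equation}
Hence $\tau$ vanishes on operators of finite rank, and $\tau(XY)=0$ if
$X\in\J$ and $Y$ is compact. Finally, $XY$ and $YX$ have the same nonzero
eigenvalues with the same algebraic multiplicities. Therefore
\begin{equation}\label{cyc}
\tau(XY)=\tau(YX)\quad\text{whenever both } XY \text{ and } YX
\text{ belong to }\J,
\end{equation}
even if neither $X$ nor $Y$ belongs to $\J$.

\section{Main theorem}\label{sec3}

In view of Corollary \ref{reduce}, we look for one perturbation $M$ that
balances several operators at once. We construct $M$ by successive
changes of finite rank. Condition (\ref{star}) below allows us to create
any prescribed eigenvalue for one of the operators without losing control
of the norms of the others.

\begin{proposition}\label{balance}
Let $H$ be separable and infinite-dimensional, and let $A_0,\dots,A_k$ be
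self-adjoint with $\|A_i\|\le1/8$. Suppose that for every $j$ and every
$\eta=\pm1$ there is a state $\varphi$, vanishing on compact operators,
such that
\begin{equation}\label{star}
\varphi\bigl(\eta(A_i-A_j)+2(A_i-A_j)^2\bigr)\le0,\qquad i=0,\dots,k.
\end{equation}
Then there is a self-adjoint $M$ such that every $M+A_j$ is balanced and
has norm at most $1$.
\end{proposition}

\begin{proof}
Call a self-adjoint operator $M$ of finite rank \emph{admissible} if
$\|M+A_i\|<1$ for all $i$. In parts 1--3 we fix an admissible $M$, an
index $j$ and a finite-dimensional subspace $F$, and we write
$N_i=M+A_i$.

1. \emph{There is an admissible $M'$, equal to $M$ on $F$, such that
$M'+A_j$ has a finite-dimensional invariant subspace $G\supset F$.}

This is the usual step in the Weyl--von Neumann theorem. Cover the
spectrum of $N_j$ by finitely many disjoint intervals of length $\delta$,
with spectral projections $E_l$. Put $G=\sum_lE_l(F+N_jF)$ and let $Q$ be
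the orthoprojection onto $G$. Since $Q$ commutes with every $E_l$, we have
$\|(I-Q)N_jQ\|\le\delta$. So the operator
\[
M'=M-(I-Q)N_jQ-QN_j(I-Q)
\]
is admissible for small $\delta$. It equals $M$ on $F$, because
$G\supset F+N_jF$, and $M'+A_j$ commutes with $Q$.

2. \emph{For every $\lambda\in(-1,1)$ there are an admissible $M'$, equal
to $M$ on $F$, and a unit vector $v\perp F$ with $(M'+A_j)v=\lambda v$.}

Put $\Delta_i=A_i-A_j$ and
\[
Z_{i,\eta}=\eta\Delta_i+\Delta_i(I-\eta N_i)^{-1}\Delta_i,
\qquad \eta=\pm1 .
\]
Choose a sign $\eta_0$ with $\eta_0\lambda\ge0$, and let $\varphi$ be the
state given by (\ref{star}) for $j$ and $\eta_0$. The operator
$(I-\eta N_i)^{-1}$ differs from $(I-\eta A_i)^{-1}\le2I$ by an operator
of finite rank. Hence
$\varphi(Z_{i,\eta})\le\varphi(\eta\Delta_i+2\Delta_i^2)$. The right-hand
side is at most $0$ for $\eta=\eta_0$, and at most $3/8$ for
$\eta=-\eta_0$. In both cases it is less than $1-\eta\lambda$. By
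Proposition \ref{glimm} there is a unit vector $v\perp F+N_jF$ with
\begin{equation}\label{schur}
(Z_{i,\eta}v,v)<1-\eta\lambda\qquad\text{for all } i \text{ and }\eta .
\end{equation}
Let $P$ be the orthoprojection onto $\C v$ and define $M'$ by
\[
M'+A_j=\lambda P+(I-P)N_j(I-P).
\]
Then $M'-M$ has finite rank and vanishes on $F$, and
$(M'+A_j)v=\lambda v$. For $h=\alpha v+u$ with $u\perp v$ we have
\begin{align*}
\|h\|^2-\eta((M'+A_i)h,h)={}&|\alpha|^2
\bigl(1-\eta\lambda-\eta(\Delta_iv,v)\bigr)\\
&-2\eta\,\mathrm{Re}\bigl(\alpha(\Delta_iv,u)\bigr)+((I-\eta N_i)u,u).
\end{align*}
By the Cauchy--Schwarz inequality,
\[
|(\Delta_iv,u)|^2\le
\bigl((I-\eta N_i)^{-1}\Delta_iv,\Delta_iv\bigr)\,((I-\eta N_i)u,u).
\]
Together with the strict inequality (\ref{schur}), this bounds the form
above from below by a positive multiple of
$|\alpha|^2+((I-\eta N_i)u,u)$, and so by a positive multiple of
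$\|h\|^2$. Thus $\|M'+A_i\|<1$ for all $i$.

3. \emph{There is an admissible $M'$, equal to $M$ on $F$, such that
$M'+A_j$ is balanced on some finite-dimensional invariant subspace
containing $F$.}

Apply part 1, and let $\lambda_1,\dots,\lambda_d\in(-1,1)$ be the
eigenvalues on $G$, with multiplicity. Then apply part 2 with
$\lambda=-\lambda_1,\dots,-\lambda_d$ in turn. Each time take for $F$ the
span of $G$ and the eigenvectors already added.

4. Let $e_1,e_2,\dots$ be an orthonormal basis of $H$. Start with $M_0=0$
and $F_0=\{0\}$. At step $n$ apply part 3 to $M_{n-1}$, the subspace
$F_{n-1}+\C e_n$ and the index $j\equiv n\pmod{k+1}$. Call the resulting
operator $M_n$ and the resulting subspace $F_n$. The operators $M_n$ are
uniformly bounded and stabilize on each $F_l$. So they converge strongly
to a self-adjoint $M$, with $\|M+A_i\|\le1$ and $M=M_n$ on $F_n$.

Fix $j$. The subspaces $F_n$ with $n\equiv j\pmod{k+1}$ increase, have
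dense union and reduce $M+A_j$, which is balanced on each of them.
Subtracting multiplicities, we see that it is balanced on their successive
orthogonal differences. Hence $M+A_j$ is a direct sum of balanced
matrices.
\end{proof}

\begin{thm}\label{main}
Let $B_1,\dots,B_k$ be self-adjoint operators on an infinite-dimensional
Hilbert space $H$. There are $2k+2$ proper orthoprojections
$P_0,Q_0,\dots,P_k,Q_k$ such that every $B_i$ is a real linear combination
of $P_0+Q_0,\dots,P_k+Q_k$.
\end{thm}

\begin{proof}
1. Let $\mathcal K$ be the norm closure of the set of operators whose
closed range has dimension less than $\dim H$. This is a proper ideal,
which for separable $H$ is the ideal of compact operators. After an
invertible real linear change of the $B_i$, we may assume that
$B_1,\dots,B_m$ are linearly independent modulo $\R I+\mathcal K$ and that
$B_{m+1},\dots,B_k\in\R I+\mathcal K$.

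Let $\varphi$ run over the states vanishing on $\mathcal K$. The points
$(\varphi(B_1),\dots,\varphi(B_m))$ form a convex subset of $\R^m$. It
lies in no affine hyperplane, since these states separate the elements of
the quotient by $\mathcal K$. So it has an interior point, given by a
state $\varphi_0$. Put
\[
A_0=0,\qquad A_i=\varepsilon\bigl(B_i-\varphi_0(B_i)I\bigr),\quad
i=1,\dots,k .
\]
Then $A_i\in\mathcal K$ for $i=0$ and for $i>m$. There is $\delta>0$,
independent of $\varepsilon>0$, such that
$(\varphi(A_1),\dots,\varphi(A_m))$ takes every value in
$[-\varepsilon\delta,\varepsilon\delta]^m$.

Fix $j$ and $\eta$. If $1\le j\le m$, choose $\varphi$ with
$\varphi(A_j)=\eta\varepsilon\delta$ and $\varphi(A_i)=0$ for $i\ne j$.
Otherwise choose $\varphi$ with $\varphi(A_i)=-\eta\varepsilon\delta$ for
$1\le i\le m$. In both cases, for every $i$ either
$A_i-A_j\in\mathcal K$ or $\eta\varphi(A_i-A_j)=-\varepsilon\delta$.
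Since $\|A_i-A_j\|^2=O(\varepsilon^2)$, for small $\varepsilon$ we have
(\ref{star}) and $\|A_i\|\le1/8$. If $H$ is separable, Proposition
\ref{balance} and Corollary \ref{reduce} with
$\rho_j=\varepsilon\varphi_0(B_j)$ finish the proof.

2. Let $H$ be nonseparable. Call a subspace \emph{good} if it is separable
and infinite-dimensional, reduces all $A_i$, and the restrictions satisfy
the hypothesis of Proposition \ref{balance}.

If $L$ reduces all $A_i$ and $\dim L<\dim H$, then $L^\perp$ contains a
good subspace. Indeed, the states of part 1 vanish on the orthoprojection
onto $L$, so they are states on $L^\perp$. For each of them Proposition
\ref{glimm} gives an orthonormal sequence in $L^\perp$ whose vector states
converge to it on the operators in (\ref{star}). The reducing subspace
generated by these finitely many sequences is good, as one sees by taking
limits of the vector states along a free ultrafilter.

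Hence a maximal orthogonal family of good subspaces has cardinality
$\dim H$. The orthogonal complement of its sum splits into at most
$\dim H$ separable reducing subspaces. Add these to distinct members of
the family, which remain good. Now $H$ is a direct sum of good subspaces.
Apply Proposition \ref{balance} on each of them, take the direct sum of
the operators $M$, and use Corollary \ref{reduce}.
\end{proof}

For $k=1$ we get $4$ proper orthoprojections, in place of the $5$ proper
ones of \cite[Corollary 3.3]{Rab}. For $k=2$, applying the theorem to the
real and imaginary parts of an operator gives the following.

\begin{cor}\label{six}
Every operator on an infinite-dimensional Hilbert space has the form
\[
c_0(P_0+Q_0)+c_1(P_1+Q_1)+c_2(P_2+Q_2),
\]
where $c_j\in\C$ and $P_j,Q_j$ are proper orthoprojections.
\end{cor}

We now turn to matrices. A matrix of trace zero has zero diagonal in a
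suitable orthonormal basis \cite{FillDiag}. We need such a basis to
survive small perturbations, and the next lemma provides this. In its
proof, dimension means the real dimension of a semialgebraic set.

\begin{lem}\label{vec}
Let $A,B$ be linearly independent Hermitian $n\times n$ matrices of trace
zero, $n\ge3$. There is a unit vector $v$ such that $(Av,v)=(Bv,v)=0$ and
$Av,Bv$ are linearly independent over $\R$. If $n\ge4$, then $v$ can be
chosen so that the compressions of $A$ and $B$ to $v^\perp$ are linearly
independent as well.
\end{lem}

\begin{proof}
Every $C_\theta=A\cos\theta+B\sin\theta$ is nonzero and has trace zero.
So it is indefinite and has rank at least $2$. As the numerical range of
$A+\ii B$ is convex, it follows that $0$ is its interior point. Hence
$(Bv,v)$ takes both signs on the cone $(Av,v)=0$.

The set $\Gamma=\{v:(Av,v)=0,\ Av\ne0\}$ is dense in this cone and is a
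manifold of dimension $2n-1$. It is connected, being homeomorphic to the
product of two odd-dimensional spheres, a half-line and $\ker A$. The set
$\Gamma_0=\{v\in\Gamma:(Bv,v)=0\}$ disconnects $\Gamma$, so
$\dim\Gamma_0\ge2n-2$.

If $Av,Bv$ are dependent over $\R$, then $v\in\bigcup_\theta\ker C_\theta$.
This union has dimension at most $2n-3$. If the compression of $C_\theta$
to $v^\perp$ is zero, then $C_\theta=vw^*+wv^*$ for some $w$. So
$C_\theta$ has rank $2$ and its range contains $v$. Such vectors $v$ form
a set of dimension at most $5$, which is less than $2n-2$ for $n\ge4$. So
some $v\in\Gamma_0$ avoids the sets in question, and we normalize it.
\end{proof}

\begin{thm}\label{matrix}
Every complex $n\times n$ matrix is a linear combination of $6$
orthoprojections.
\end{thm}

\begin{proof}
For $n\le2$ the matrix algebra is spanned by at most $4$
orthoprojections. Let $n\ge3$ and write the matrix as
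$\lambda I+A+\ii B$, with $A,B$ Hermitian of trace zero. If $A,B$ are
dependent, it is a combination of $I$ and one Hermitian matrix, and $5$
orthoprojections suffice by \cite{Nak}.

Let $A,B$ be independent. Applying Lemma \ref{vec} to successive
compressions, we get an orthonormal basis $u_1,\dots,u_n$ with the
following property. For $l\le n-2$ we have $(Au_l,u_l)=(Bu_l,u_l)=0$, and
the components of $Au_l$ and $Bu_l$ in
$V_l=\mathrm{span}(u_{l+1},\dots,u_n)$ are independent over $\R$. Consider
the map from the unitary group to $\R^{2(n-2)}$ given by
\begin{equation}\label{subm}
U\longmapsto\bigl((AUu_l,Uu_l),\,(BUu_l,Uu_l)\bigr)_{l\le n-2}.
\end{equation}
It vanishes at $U=I$, and its derivative there is surjective. Indeed, for
$w\in V_l$ the tangent vector $wu_l^*-u_lw^*$ does not move the first
$l-1$ pairs. It moves the $l$-th pair with velocity
$(2\,\mathrm{Re}(Au_l,w),2\,\mathrm{Re}(Bu_l,w))$, which is an arbitrary
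vector of $\R^2$.

Let $M_0u_l=d_lu_l$, where the real numbers $d_l$ are distinct, the set
$\{d_1,\dots,d_{n-2}\}$ is symmetric about $0$, and $d_n=-d_{n-1}$. For
small real $\varepsilon$ the eigenvalues of $M_0+\varepsilon U^*AU$ and of
$M_0+\varepsilon U^*BU$ are simple. They have the form
$d_l+\varepsilon\alpha_l(U,\varepsilon)$ and
$d_l+\varepsilon\beta_l(U,\varepsilon)$, with real analytic
$\alpha_l,\beta_l$. At $\varepsilon=0$ the map
$(\alpha_l,\beta_l)_{l\le n-2}$ is (\ref{subm}). By the implicit function
theorem there are $\varepsilon\ne0$ and $U$ with $\alpha_l=\beta_l=0$ for
all $l\le n-2$. Both matrices then have the eigenvalues
$d_1,\dots,d_{n-2}$, and since their traces vanish, the two remaining
eigenvalues are opposite. So for $M=\varepsilon^{-1}UM_0U^*$ the matrices
$M$, $M+A$ and $M+B$ are balanced. Apply Corollary \ref{reduce} with
$\rho_1=\mathrm{Re}\,\lambda$ and $\rho_2=\mathrm{Im}\,\lambda$.
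\end{proof}

\section{Counterexamples}\label{sec4}

Let $e_1,e_2,\dots$ be an orthonormal sequence in $H$. Recall that
$r_m=2^{m!}$ for $m\ge1$, and put $r_0=0$. Define $D$ and $K$ by
\[
De_n=\frac1n\,e_n,\qquad Ke_n=\frac{e^{\ii m}}{n}\,e_n
\quad\text{for } r_{m-1}<n\le r_m ,
\]
and let both vanish on the orthogonal complement of the sequence. We shall
prove that $\lambda I+K$ is not a linear combination of $5$
orthoprojections. A decomposition could be restricted to the separable
reducing subspace generated by the $e_n$, so we assume from now on that
$H$ is separable.

For each of the traces $\tau$, put $\psi(X)=\tau(DX)$. By (\ref{cyc}),
$\psi(X)=\tau(D^{1/2}XD^{1/2})$, and $\tau(D)=1$. So $\psi$ is a state,
and it vanishes on compact operators. For a real linear functional
$\ell(z)=\alpha z+\bar\alpha\bar z$ on $\C$ we write
$\ell(K)=\alpha K+\bar\alpha K^*$.

\begin{lem}\label{dir}
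For every $\zeta\in\C$ with $|\zeta|=1$ there is an ultrafilter $\omega$
such that $\tau(\ell(K)X)=\ell(\zeta)\psi(X)$ for all $\ell$ and all
operators $X$.
\end{lem}

\begin{proof}
The numbers $e^{\ii m}$ are dense in the circle, so we can choose a free
$\omega$ along which $e^{\ii m}\to\zeta$. Split the diagonal entries of
$K-\zeta D$ into those with $n\le r_{m-1}$, with $r_{m-1}<n\le r_m$, and
with $n>r_m$. For $m\ge2$ this gives
\[
\sum_{n\le r_m}s_n(K-\zeta D)\le2(1+\log r_{m-1})
+|e^{\ii m}-\zeta|(1+\log r_m)+2 .
\]
Since $\log r_{m-1}/\log r_m=1/m$, inequality (\ref{weyl}) shows that
$\tau((K-\zeta D)X)=0$ and $\tau((K-\zeta D)^*X)=0$ for every $X$.
\end{proof}

We first treat real combinations of at most four symmetries. The argument
alternates two reflections of the spectrum, a device familiar from the
study of sums of projections (see \cite{KRS}; a single reflection is the
main tool in \cite[Section 4]{Rab}).

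\begin{proposition}\label{four}
Let $S_j$ be symmetries, $b_j,\beta\in\R$ and $B\in\J$, and suppose that
\[
b_1S_1+b_2S_2+b_3S_3+b_4S_4=\beta I+B .
\]
If $\beta\ne0$, or if some $b_j$ is zero, then $\tau(B)=0$ for every
$\omega$.
\end{proposition}

\begin{proof}
If, say, $b_4=0$, we can add a multiple of the symmetry $I$ to both sides.
So assume $\beta\ne0$. Put
\[
U=b_1S_1+b_2S_2,\qquad U'=U-B=\beta I-b_3S_3-b_4S_4,
\]
and $\Sigma=\sigma_{ess}(U)=\sigma_{ess}(U')$.

1. By Proposition \ref{two}(ii), the set of accumulation points of
$\Sigma$ is invariant under $x\mapsto-x$ and under $x\mapsto2\beta-x$. A
bounded set with this property is invariant under translation by
$2\beta$, and so is empty. Thus $\Sigma$ is finite.

Choose $d>0$ such that distinct points of
$\widehat\Sigma=\Sigma\cup(-\Sigma)\cup(2\beta-\Sigma)$ are more than $2d$
apart. For $x\in\widehat\Sigma$ let $E_x$ and $E_x'$ be the spectral
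projections of $U$ and $U'$ for the interval $(x-d,x+d)$. Put
\[
Y_x=(U-xI)E_x,\qquad Y'_x=(U'-xI)E'_x .
\]
These operators are compact, and have finite rank if $x\notin\Sigma$.

2. Let $x\in\Sigma$. We show that $E_x-E'_x\in\J$. Put $X=E'_x(I-E_x)$.
Then
\[
X(U-xI)-(U'-xI)X=E'_xB(I-E_x).
\]
Let $G$ be the inverse of $U-xI$ on the range of $I-E_x$, extended by
zero, so that $\|G\|\le1/d$. Multiplying by $G$ on the right gives
$X=Y'_xXG+E'_xBG$. Write $Y'_x$ as an operator of finite rank plus an
operator $C$ with $\|C\|\le d/4$. We get $X=CXG+L$ with $L\in\J$, whence
\[
s_{2n}(X)\le\tfrac14s_n(X)+s_n(L).
\]
So the sequence $2^ls_{2^l}(X)$ is bounded, and $X\in\J$. In the same way
$E_x(I-E'_x)\in\J$. It follows that $E_x-E_x'\in\J$, and then also
\[
Y_x-Y'_x=(U-xI)(E_x-E'_x)+BE'_x\in\J .
\]

3. Let $x\in\Sigma$. By Proposition \ref{two}(ii), $Y_{-x}$ and $-Y_x$
have the same nonzero eigenvalues, counted with multiplicity, up to
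finitely many. Indeed, a point $\pm b_1\pm b_2$ either is the centre of
the interval, and then contributes nothing, or contributes an operator of
finite rank. The same holds for $Y'_{2\beta-x}$ and $-Y'_x$. Therefore the
set
\[
\{x\in\Sigma:Y_x\notin\J\}=\{x\in\Sigma:Y'_x\notin\J\}
\]
is invariant under both reflections, and so is empty. Moreover,
$\tau(Y_{-x})=-\tau(Y_x)$ and $\tau(Y'_{2\beta-x})=-\tau(Y'_x)$. Since
these traces vanish at points outside $\Sigma$, we obtain
$\sum_{x\in\Sigma}\tau(Y_x)=\sum_{x\in\Sigma}\tau(Y'_x)=0$.

Up to an operator of finite rank,
\[
B=U-U'=\sum_{x\in\Sigma}\bigl(x(E_x-E'_x)+Y_x-Y'_x\bigr).
\]
By Proposition \ref{two}(ii), the compact operator $E_x-E'_x$ is balanced
apart from the eigenvalues $\pm1$, which have finite multiplicity. So
$\tau(E_x-E'_x)=0$, and hence $\tau(B)=0$.
\end{proof}

\begin{thm}\label{five}
For every $\lambda\in\C$, the operator $\lambda I+K$ is not a complex
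linear combination of $5$ orthoprojections.
\end{thm}

\begin{proof}
Suppose it is. Passing to symmetries, we have
\[
c_1S_1+\dots+c_5S_5=\mu I+K
\]
for some $c_j,\mu\in\C$. Then $\sum_j\ell(c_j)S_j=\ell(\mu)I+\ell(K)$ for
every real linear functional $\ell$.

1. \emph{Restrictions on the coefficients.} If $\ell\ne0$, then by Lemma
\ref{dir} we have $\tau(\ell(K))\ne0$ for some $\omega$. By Proposition
\ref{four}, such an $\ell$ cannot vanish at two of the five coefficients,
and if it vanishes at one of them, then $\ell(\mu)=0$. So any two of the
$c_j$ are linearly independent over $\R$, and $\mu$ is a real multiple of
each of them. Thus $\mu=0$.

Put $\zeta=c_1/|c_1|$, and fix the corresponding $\omega$ from Lemma
\ref{dir}. For a real parameter $\theta$ let
\[
\ell_1(z)=\mathrm{Im}(\bar\zeta z),\qquad
\ell_2(z)=\mathrm{Re}(\bar\zeta z)+\theta\,\mathrm{Im}(\bar\zeta z),
\]
and put $a_j=\ell_1(c_j)$, $b_j=\ell_2(c_j)$, $A=\ell_1(K)$,
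$B=\ell_2(K)$. We take $\theta$ such that all $b_j\ne0$. The numbers
$t_j=a_j/b_j$ are then distinct, and $t_1=0$. We have $A,B\in\J$ and
\begin{equation}\label{AB}
\sum_jb_jS_j=B,\quad\sum_jb_jt_jS_j=A,\quad
\tau(BX)=\psi(X),\quad\tau(AX)=0
\end{equation}
for every operator $X$.

Let $\Pi(t)=\prod_j(t-t_j)$, and let $p(t)=p_4t^4+\dots+p_0$ be the real
polynomial with
\[
p(t_j)=b_j^2\,\Pi'(t_j)^2>0,\qquad j=1,\dots,5 .
\]
We can choose $\theta$ so that $p_4\ne0$. Indeed, Lagrange's formula gives
$p_4=\sum_jb_j^2\Pi'(t_j)$, that is,
\[
b_1\cdots b_5\,p_4=\sum_j\frac1{b_j}\prod_{l\ne j}(a_jb_l-a_lb_j).
\]
The products on the right are nonzero and do not depend on $\theta$. Near
the value of $\theta$ at which $b_5=0$, the other $b_j$ stay away from
zero, so the last term dominates the sum.

2. \emph{An operator polynomial.} As in the theory of the Gaudin model
\cite{Gaudin}, we collect the symmetries into one rational function. By
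(\ref{AB}),
\[
L(t)=\sum_j\frac{b_jS_j}{t-t_j}=\frac Bt+\frac A{t^2}+O(t^{-3}),
\qquad t\to\infty .
\]
Put
\[
\Phi(t)=\Pi(t)L(t)=F_4t^4+F_3t^3+\Phi_0(t),\qquad
\Phi_0(t)=F_2t^2+F_1t+F_0 .
\]
All $F_i$ are self-adjoint. The operators $F_3,F_4$ are linear
combinations of $A$ and $B$, so they belong to $\J$. Since
$\Phi(t_j)=b_j\Pi'(t_j)S_j$, there is an operator polynomial $R$ with
\begin{equation}\label{sq}
\Phi(t)^2=p(t)I+\Pi(t)R(t).
\end{equation}
In particular, $R(t)$ commutes with $\Phi(t)$.

The polynomial $R$ is the polynomial part of $\Phi^2/\Pi$ at infinity.
Write $\Phi_1=\Phi-\Phi_0$. Then $\Phi_0^2/\Pi=O(t^{-1})$ and
$\Phi_1/\Pi=Bt^{-1}+At^{-2}+O(t^{-3})$. Expanding
$\Phi^2=\Phi_0^2+\{\Phi_0,\Phi_1\}+\Phi_1^2$, we find
\[
R(t)=\{B,F_2t+F_1\}+\{A,F_2\}+\widetilde R(t),
\]
where the coefficients of $\widetilde R$ are sums of products of two
elements of $\J$. So all coefficients of $R$ lie in $\J$. By (\ref{AB})
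and (\ref{cyc}), for every operator $X$ and every $t\in\C$,
\begin{equation}\label{RX}
\tau(R(t)X)=\psi(\{F_2t+F_1,X\}).
\end{equation}

3. \emph{The state $\psi$ does not see commutators of the $F_i$.} Let
$\mathcal A$ be the unital $C^*$-algebra generated by $F_0,F_1,F_2$ and
the compact operators. We write $\equiv$ for equality modulo compact
operators. By (\ref{sq}), $\Phi_0(t)^2\equiv p(t)I$, that is,
\begin{gather}
F_0^2\equiv p_0I,\qquad\{F_0,F_1\}\equiv p_1I,\qquad
F_1^2+\{F_0,F_2\}\equiv p_2I,\label{cl}\\
\{F_1,F_2\}\equiv p_3I,\qquad F_2^2\equiv p_4I.\notag
\end{gather}
Hence $[F_1^2,F_i]=[F_1,\{F_1,F_i\}]\equiv0$ for $i=0,2$. So $F_1^2$, and
with it every $\{F_i,F_l\}$, $0\le i,l\le2$, is central in $\mathcal A$
modulo compact operators.

We have $\tau(R(t)[\Phi(t),X])=\tau([R(t),\Phi(t)]X)=0$. By (\ref{RX})
this means
\[
\psi\bigl(\{F_2t+F_1,[\Phi_0(t),X]\}\bigr)=0 .
\]
Take the coefficients of $t^0$ and $t^1$, and note that
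$\{F_1,[F_1,X]\}=[F_1^2,X]\equiv0$ for $X\in\mathcal A$. We obtain
\begin{equation}\label{comm}
\psi(\{F_i,[F_0,X]\})=0,\qquad i=1,2,\quad X\in\mathcal A .
\end{equation}
The operator $C_i=[F_0,F_i]$ anticommutes with $F_0$ and $F_i$ modulo
compact operators, because $F_0^2$ and $F_i^2$ are central. Therefore
\[
\{F_i,[F_0,C_i]\}\equiv2\{F_i,F_0C_i\}\equiv-2C_i^2=2C_i^*C_i ,
\]
and (\ref{comm}) gives $\psi(C_i^*C_i)=0$. Also
$C_i^*C_i\equiv4F_0^2F_i^2-\{F_0,F_i\}^2$ is central modulo compact
operators.

Let $\pi$ be the Gelfand--Naimark--Segal representation of $\mathcal A$
defined by $\psi$. It vanishes on compact operators. The positive operator
$\pi(C_i^*C_i)$ commutes with $\pi(\mathcal A)$ and annihilates the cyclic
vector, so it is zero. Thus $\pi(F_0)$ commutes with $\pi(F_1)$ and
$\pi(F_2)$.

Since $t_1=0$, the operator $F_0=\Phi(0)$ is a nonzero real multiple of
$S_1$. Put $\widehat S=\pi(S_1)$. The second and third relations in
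(\ref{cl}) now show in turn that $\pi(F_1)$ and $\pi(F_2)$ are real
multiples of $\widehat S$. Hence
\[
\pi(\Phi(t))=q(t)\widehat S,\qquad q(t)=q_2t^2+q_1t+q_0,\qquad q^2=p,
\]
with real $q_i$. Here $q_0\ne0$ and $q_2\ne0$, since $p_0>0$ and
$p_4\ne0$. Formula (\ref{RX}) becomes
\begin{equation}\label{nu}
\tau(R(t)X)=2\nu(q_2t+q_1)\qquad\text{if } X\in\mathcal A,\
\pi(X)=\nu\widehat S .
\end{equation}

4. \emph{Expansion at a root of $q$.} Let $t_0\in\C$ be a root of $q$.
Then $\Pi(t_0)\ne0$, because $p(t_j)>0$ for $j=1,\dots,5$. Also
$q_2t_0+q_1=-q_0/t_0\ne0$. So the number
$\kappa=2\Pi(t_0)(q_2t_0+q_1)$ is nonzero. Write
\[
\Phi(t)=\sum_iG_i(t-t_0)^i,\qquad\Pi(t)R(t)=\sum_iZ_i(t-t_0)^i .
\]
Then $G_i\in\mathcal A$, $Z_i\in\J$, and
\[
\pi(G_0)=0,\qquad\pi(G_1)=q'(t_0)\widehat S,\qquad\pi(G_2)=q_2\widehat S .
\]
By (\ref{nu}),
\begin{equation}\label{val}
\tau(Z_0G_1)=\kappa q'(t_0),\qquad\tau(Z_0G_2)=\kappa q_2,
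\end{equation}
and $\tau(Z_iX)=0$ for all $i$ whenever $\pi(X)=0$.

Since $p(t_0)=p'(t_0)=0$, identity (\ref{sq}) gives $G_0^2=Z_0$ and
$\{G_0,G_1\}=Z_1$. So $G_1G_0^2$ and $G_0G_1G_0=Z_1G_0-G_1G_0^2$ both
belong to $\J$. They have the same trace, by (\ref{cyc}) for the pair
$G_0$, $G_1G_0$. Hence
\[
2\kappa q'(t_0)=2\tau(G_1G_0^2)=\tau(Z_1G_0)=0 .
\]

Thus $t_0$ is a double root of $q$. It is therefore real, all $G_i$ are
self-adjoint, $\pi(G_1)=0$ and $p(t)=p_4(t-t_0)^4$. The next coefficient
in (\ref{sq}) gives
\[
G_1^2+\{G_0,G_2\}=Z_2 .
\]
As $G_0$ is self-adjoint and $G_0^2\in\J$, we have $s_n(G_0)=O(n^{-1/2})$.
The last identity then gives $s_n(G_1^2)=O(n^{-1/2})$. Consequently
$G_0G_2G_0$, $G_1^2G_0$ and $G_1G_0G_1=G_1Z_1-G_1^2G_0$ all belong to
$\J$. By (\ref{cyc}) for the pair $G_1$, $G_1G_0$,
\[
2\tau(G_1^2G_0)=\tau(G_1^2G_0+G_1G_0G_1)=\tau(G_1Z_1)=0 .
\]
Finally, by (\ref{val}) and by (\ref{cyc}) for the pair $G_0$, $G_2G_0$,
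\[
2\kappa q_2=2\tau(G_2G_0^2)=\tau(\{G_0,G_2\}G_0)
=\tau(Z_2G_0)-\tau(G_1^2G_0)=0 .
\]
This contradicts $\kappa\ne0$ and $q_2\ne0$.
\end{proof}

Combining Corollary \ref{six} with Theorem \ref{five}, we obtain the
following.

\begin{cor}
Let $H$ be any infinite-dimensional complex Hilbert space. The least
number $N$ such that every operator on $H$ is a linear combination of $N$
orthoprojections is $6$.
\end{cor}

\medskip
\noindent{\bf Concluding remarks.}

1. The number $2k+2$ in Theorem \ref{main} is the smallest possible for
$k=1$ by \cite{Rab}, and for $k=2$ by Theorem \ref{five}. We do not know
whether it is the smallest possible for $k\ge3$.

2. We do not know whether some finite matrix needs all $6$
orthoprojections of Theorem \ref{matrix}. Theorem \ref{five} does not
settle this by a passage to the limit, since the coefficients in
decompositions of the truncations of $K$ need not stay bounded.

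\end{document}
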